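\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand\RR{\mathbb{R}}
\newcommand\CI{\mathcal{C}^\infty}
\newcommand\dCI{\dot{\mathcal{C}}^\infty}
\newcommand\pa{\partial}
\newcommand\XXb{X^2_{\mathrm{b}}}
\newcommand\diagb{\operatorname{diag}_{\mathrm{b}}}
\newcommand\Diffb{\operatorname{Diff}_{\mathrm{b}}}
\newcommand\Diffsc{\operatorname{Diff}_{\mathrm{sc}}}
\newcommand\Id{\operatorname{Id}}
\newcommand\Pt{\tilde P}
\newcommand\xh{\hat x}
\newcommand\Ls{L^\sharp}
\newcommand\cI{\mathcal{I}}
\newcommand\cS{\mathcal{S}}
\newcommand\ep{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The resolvent by integration over scales]
{The resolvent on asymptotically conic spaces by integration over scales}
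\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a self-adjoint first order perturbation of the Laplacian of a
scattering metric, of short range or gravitational long range type. Hassell and
Vasy showed that the kernel of $(H-\lambda^2-i0)^{-1}$ is the sum of a
pseudodifferential term, an intersecting Legendre distribution and a Legendre
conic pair. We give a short proof of their theorem. When the outgoing wave is
factored out and the boundary defining function is rescaled, $H-\lambda^2$
becomes a semiclassical operator whose bicharacteristics cross infinity
transversally. The conic pair is then the integral, over the scale, of an
ordinary Lagrangian distribution. The proof needs no calculus of conic pairs,
no limiting absorption principle and no analytic continuation, and it treats
the short and long range cases together.
\end{abstract}
\maketitle

\section{Introduction}

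A scattering metric turns the interior of a compact $n$-dimensional manifold
with boundary $X$ into a complete manifold whose geometry approaches, at
infinity, that of the cone $dr^2+r^2g_Y$ over $Y=\pa X$. Here $r=1/x$, where
$x$ is a boundary defining function. Euclidean space is the basic example, and
the spatial Schwarzschild metric is an example with a long range term.
Definition~\ref{def:H} gives the precise hypotheses.

Let $H$ be a perturbation of the Laplacian of such a metric, and let
$R(z)=(H-z)^{-1}$. Hassell and Vasy determined the full asymptotic structure of
the kernel of $R(\lambda^2+i0)$. Their first proof \cite{HV1} passes through
the Poisson operator of Melrose and Zworski \cite{MZ} and the spectral measure.
Their second proof \cite{HV2} is a direct parametrix construction. It is the
model for the extensions to high and low energy \cite{HW,GHS}, on which recent
dispersive estimates \cite{JZ} rest. In this paper we give a simpler proof.

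The work in \cite{HV2} is concentrated at the radial points of $H-\lambda^2$.
The Legendrian which carries the oscillations of the kernel develops conic
singularities there. One therefore needs a symbol calculus for conic pairs on a
manifold with corners, and one must follow the solutions of singular transport
equations to each boundary face.

Our strategy is to remove the radial points by a change of scale. Let
$w=e^{i\lambda/x}x^\gamma$ be the outgoing spherical wave. Then
\[
x^{-2}w^{-1}(H-\lambda^2)w=2i\lambda\pa_x-(x\pa_x)^2+\Delta_Y+\cdots
\]
has smooth coefficients up to $x=0$. If we put $x=ht$ and multiply by $h^2$, we
obtain a semiclassical operator with principal symbol
$-2\lambda\xi+t^2\xi^2+|\eta|^2$. Its bicharacteristics pass through $t=0$ with
speed $2\lambda$, so the textbook construction of Lagrangian solutions carries
a wave out to infinity and beyond. We build a parametrix for points at small
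angular distance, split its error into scales $h$, solve each piece away in
this manner, and integrate in $h$. One change of variable identifies the
integral as a Legendre conic pair. The result is the following, with the
terminology of Section~\ref{sec:Leg}.

\begin{thm}[Hassell--Vasy]\label{thm:main}
Let $H$ be of short range or of gravitational type, and let $\lambda>0$. Then
$R(\lambda^2+i\ep)f$ converges in $x^{-1}L^2$ as $\ep\downarrow0$, for every
$f\in\dCI(X)$. The kernel of the limit is the sum of
\begin{enumerate}
\item a scattering pseudodifferential operator of order $-2$;
\item an intersecting Legendre distribution of order $-1/2$ associated to
$(N^*\diagb,L_+)$;
\item a Legendre conic pair associated to $(L_+,\Ls)$, with orders $-1/2$ at
$L_+$, $(n-2)/2+i(\alpha+\alpha')$ at $\Ls$, $(n-1)/2+i\alpha$ at the left
boundary and $(n-1)/2+i\alpha'$ at the right boundary.
\end{enumerate}
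The real constants $\alpha,\alpha'$ are given by \eqref{eq:alpha}, and vanish
in the short range case.
\end{thm}

This is Theorem 1.1 of \cite{HV2}. There the long range case is phrased as
multiplication of the conic pair by complex powers of the boundary defining
functions. The imaginary parts above record those powers, as they are worked
out in \cite[\S5]{HV2}. Equivalently, the third term is
$x^{i\alpha}(x')^{i\alpha'}$ times a conic pair with the short range orders,
apart from an imaginary shift in the order at $L_+$.

We use the classes of Legendre distributions only through their definitions,
and we use no result of \cite{HV1,HV2,MZ}. The inputs are the elliptic
parametrix of the scattering calculus, standard semiclassical analysis, and the
same unique continuation theorem as in \cite{HV2}. All our transport equations
are nonsingular. The exponent $\gamma$ absorbs the long range terms at the
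outset, and a few lines of spectral theory replace the analytic continuation in
\cite{HV2}.

Several ingredients come from earlier work. The first step of the parametrix is
the construction of Melrose and Uhlmann \cite{MU}, as it is in \cite{HV2}. From
\cite{HV2} we also take the idea of using the left and right equations
together, and the duality arguments of Lemmas~\ref{lem:eig} and \ref{lem:bij}.
The smoothness of the conjugated operator is the stationary form of
Friedlander's observation about radiation fields \cite{Fr}; see also \cite{Ze}.
S\'a Barreto and Wunsch \cite{SW} used that observation to propagate Lagrangian
distributions through null infinity, and this is the closest precedent for our
method. Conjugation by the outgoing wave underlies Vasy's approach to the
limiting absorption principle \cite{Va2}. Ito and Nakamura \cite{IN} treat high
angular frequency as a semiclassical limit in their study of the scattering
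matrix. For asymptotically Euclidean ends, Lohr, Oltman, Sussman and Zou
\cite{LOSZ} have recently given a description of perturbed plane waves in
physical space, as an alternative to the conic pairs of \cite{MZ}.

Section~\ref{sec:prelim} contains the definitions and the results we quote.
Section~\ref{sec:scale} describes the rescaled operator and shows that
integration over scales produces conic pairs. The parametrix is constructed in
Section~\ref{sec:param} and corrected to the resolvent in
Section~\ref{sec:res}.

\smallskip
{\it Notation and conventions.} The manifold $X$ is connected and the Laplacian
is positive. Coordinates near $\pa X$ are $(x,y)$, and primes refer to the
right factor of $X^2$. We write $\dCI(X)$ for the smooth functions vanishing to
infinite order at $\pa X$, and $D_r=-i\pa_r$. Half-densities are identified
with functions by means of the Riemannian density, which also defines $L^2$ and
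transposes. The kernel of the identity is $\delta$. The algebra $\Diffb$ is
generated over $\CI(X)$ by $x\pa_x$ and $\pa_y$, and $\Diffsc$ by $\pa_r$ and
$x\pa_y$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Scattering metrics}

\begin{Def}\label{def:H}
Let $g$ be a metric on the interior of $X$, and $V$ a formally self-adjoint
first order differential operator. We say that $H=\Delta_g+V$ is of
\emph{gravitational type} if, near $\pa X$,
\[
g=a_{00}\frac{dx^2}{x^4}+\frac{\tilde g}{x^2},\qquad
a_{00}=1-c_1x+O(x^2),\qquad V=x(c_2D_r+c_3)+x^2W.
\]
Here $a_{00}$ and the symmetric cotensor $\tilde g$ are smooth on $X$,
$\tilde g$ restricts to a metric $g_Y$ on $Y$, the $c_j$ are constants, and $W$
is a $\CI(X)$-combination of $1,\pa_r,\pa_y$. The \emph{short range} case is
the special case $a_{00}=1$, $V\in x^2\Diffsc^1$.
\end{Def}

The $c_j$ are necessarily real. Fix $\lambda>0$, let $P=H-\lambda^2$, and put
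\begin{equation}\label{eq:alpha}
\begin{gathered}
\alpha=\frac{c_1\lambda^2+c_2\lambda+c_3}{2\lambda},\qquad
\alpha'=\frac{c_1\lambda^2-c_2\lambda+c_3}{2\lambda},\\
\gamma=\frac{n-1}2+i\alpha,\qquad \gamma'=\frac{n-1}2+i\alpha',\qquad
\kappa=\frac{n-1}2-\gamma-\gamma'.
\end{gathered}
\end{equation}
The transpose of $P$ is its complex conjugate, which is of the same type with
$c_2$ replaced by $-c_2$. We denote it by $P'$, and on kernels it acts in the
right variables. Thus $P$ and $P'$ commute on kernels, and $P\delta=P'\delta$.
The outgoing waves for $P$ and $P'$ are
\[
w=e^{i\lambda/x}x^{\gamma},\qquad w'=e^{i\lambda/x'}(x')^{\gamma'}.
\]
Note that $xw\in L^2$ and $w\notin L^2$.

From Melrose's scattering calculus \cite{Me} we need the elliptic parametrix.
If $A\in\Psi^0_{\mathrm{sc}}(X)$ has its operator wavefront set in the elliptic
set of $P$, then $PB-A$ has kernel in $\dCI(X^2)$ for some
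$B\in\Psi^{-2}_{\mathrm{sc}}(X)$. Such operators $B$ preserve $\dCI(X)$. The
only global result we quote is unique continuation from infinity.

\begin{thm}\label{thm:uc}
If $v\in\dCI(X)$ and $Pv=0$, then $v=0$.
\end{thm}

See \cite[Theorem 17.2.8]{Ho} for the method and \cite{Me,Va1} for scattering
metrics. In the present generality it is also contained in
\cite[Theorem 1.1]{Va2}.

\subsection{Legendre distributions on the b-double space}\label{sec:Leg}

The space $\XXb$ is $X^2$ with $(\pa X)^2$ blown up. It has left and right
boundaries lb and rb, and a front face bf defined by $\xh=x+x'$. The lifted
diagonal is $\diagb$. Where $\sigma=x/x'$ is bounded, $(x',\sigma,y,y')$ are
coordinates. The vector fields $\xh\pa_x$ and $\xh\pa_{x'}$ are smooth on
$\XXb$ and tangent to bf. We write $K_1\equiv K_2$ in a region of $\XXb$ if the
difference is smooth there and vanishes to infinite order at bf. A function
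with $K\equiv0$ everywhere is smooth on $X^2$.

Let $C=(0,\infty)_r\times Y$ be the cone with metric $dr^2+r^2g_Y$. Legendre
submanifolds over bf correspond to dilation invariant Lagrangian submanifolds
of $T^*(C\times C)$, and we describe them that way. Three occur:
\begin{itemize}
\item $N^*\diagb$, the conormal bundle of the diagonal;
\item $\Ls$, the graph of $d(\lambda r+\lambda r')$;
\item $L_+$, the set of $(z,\zeta,z',-\zeta')$ such that $|\zeta'|=\lambda$ and
$(z,\zeta)$ lies on the forward geodesic from $(z',\zeta')$.
\end{itemize}
A phase \emph{parametrizes} one of these if its differential, taken on the
critical set of the integration variables, traces out an open piece of it.

We now write out the integrals that define the classes in
Theorem~\ref{thm:main}, specializing \cite[\S2]{HV2} to $\XXb$. Amplitudes $a$
are smooth and compactly supported, and $v\in\RR^k$. An intersecting Legendre
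distribution of order $m$ is built from terms
\begin{equation}\label{eq:int}
(x')^{m+(n-k-1)/2}\int_0^\infty\!\!\int
e^{i\phi(\sigma,y,y',\tau,v)/x'}a\,dv\,d\tau .
\end{equation}
Here $\{\tau=0,\ \pa_v\phi=0\}$ parametrizes $N^*\diagb$ and
$\{\pa_\tau\phi=\pa_v\phi=0\}$ parametrizes $L_+$. Where these sets meet,
$d\tau$, $d\pa_\tau\phi$ and the $d\pa_{v_j}\phi$ are independent.

A conic pair of orders $m$ at $L_+$, $p$ at $\Ls$, $\gamma$ at lb and $\gamma'$
at rb is smooth in the interior. Near lb, away from bf, it lies in $w\CI$. Near
bf, for $\sigma\le2$, it is $e^{i\lambda(r+r')}\sigma^\gamma$ times a finite
sum of terms
\begin{gather}
(x')^{p+n/2}\,a(x',\sigma,y,y'),\label{eq:sharp}\\
(x')^{m+(n-k)/2}\int e^{i\phi(\sigma,y,y',v)/x'}\,a(x',\sigma,y,y',v)\,dv,
\label{eq:reg}\\
\int_0^\infty\!\!\int e^{i\mu\phi(\sigma,y,y',\mu,v)/x'}
\Big(\frac{x'}\mu\Big)^{m+(n-k-1)/2}\mu^{p+n/2}\,
a\Big(\frac{x'}\mu,\mu,\sigma,y,y',v\Big)\,dv\,\frac{d\mu}\mu .
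\label{eq:conic}
\end{gather}
The total phases in \eqref{eq:reg} and \eqref{eq:conic}, including
$\lambda(r+r')$, must parametrize $L_+$. They must also be nondegenerate, for
which the following conditions at critical points suffice.
\begin{enumerate}
\item[(N1)] In \eqref{eq:reg} the $d\pa_{v_j}\phi$ are independent. At
$\sigma=0$ this holds with the differential taken in $(y',v)$ alone.
\item[(N2)] In \eqref{eq:conic}, for $\mu>0$, the phase $\mu\phi$ satisfies
(N1) with $\mu$ counted among the $v$. At $\mu=0$, $d_{y'}\phi$ and the
$d_{(y',v)}\pa_{v_j}\phi$ are independent.
\end{enumerate}
The description near rb is obtained by exchanging the two factors.

We write $\cI$ for the conic pairs with $m=-1/2$ and $p=\gamma+\gamma'-n/2$.
These are the orders in Theorem~\ref{thm:main}. By \eqref{eq:sharp},
\begin{equation}\label{eq:residual}
ww'\,\CI(X^2)\subset\cI .
\end{equation}

\subsection{Semiclassical Lagrangian distributions}

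Let $M$ be a manifold without boundary. Let $\Lambda\subset T^*M$ be an
embedded Lagrangian submanifold on which the canonical one-form equals $d\psi$.
A \emph{phase function} for $\Lambda$ is a function $\Phi(z,v)$, $v\in\RR^k$,
with three properties on the set $\{\pa_v\Phi=0\}$: the $d\pa_{v_j}\Phi$ are
independent, $(z,d_z\Phi)$ is a diffeomorphism onto an open subset of
$\Lambda$, and $\Phi=\psi$. The space $I(\Lambda)$ consists of finite sums
\[
u_h=\sum h^{-k/2}\int e^{i\Phi(z,v)/h}\,b(h,z,v)\,dv+O(h^\infty).
\]
The amplitudes are smooth up to $h=0$, all terms have compact support, and
$O(h^\infty)$ is meant in $\CI$. The \emph{microsupport} of $u$ is its
semiclassical wavefront set. The following facts are standard
\cite[\S1]{Du}, \cite[Chapter 8]{GS}.
\begin{enumerate}
\item[(S1)] Phase functions exist locally. The elements with microsupport in a
compact set $K$ can be written using any finite family of phase functions that
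covers $K$, with amplitudes supported in fixed compact sets.
\item[(S2)] The principal symbol identifies $I(\Lambda)/hI(\Lambda)$ with the
compactly supported sections of a line bundle over $\Lambda$. A section
supported in $K$ is the symbol of an element with microsupport in $K$.
\item[(S3)] Let $Q_h$ be a semiclassical differential operator whose principal
symbol $q$ is real and vanishes on $\Lambda$. Then $h^{-1}Q_h$ preserves
$I(\Lambda)$ and does not enlarge microsupports. It acts on symbols by a
transport operator, equal in local trivializations to $-iH_q$ plus a smooth
function.
\end{enumerate}
We also use stationary phase, the short time WKB construction
\cite[\S10.2]{Zw}, and propagation of singularities \cite[\S12.3]{Zw}. The last
says that if $v_h$ is $h$-tempered and $Q_hv_h=O(h^\infty)$, then the wavefront
set of $v_h$ is a union of null bicharacteristics of $q$.

\section{Rescaling at infinity}\label{sec:scale}

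\subsection{The conjugated operator}

\begin{lemma}\label{lem:conj}
The operator $\Pt=x^{-2}w^{-1}Pw$ has smooth coefficients on $X$. Near $\pa X$,
\begin{equation}\label{eq:Pt}
\Pt=2i\lambda\pa_x-(x\pa_x)^2+\Delta_Y
\quad\text{modulo}\quad \Diffb^1+x\Diffb^2 .
\end{equation}
The same holds for the operator $\Pt'$ formed from $P'$ and $w'$.
\end{lemma}

\begin{proof}
In the frame $dr,\ r\,dy_j$, the dual metric has $g^{00}=1+c_1x+O(x^2)$,
$g^{0j}=O(x)$ and $g^{ij}=g_Y^{ij}+O(x)$. The density is $r^{n-1}dr\,dy$ times
a smooth positive function on $X$. Hence
\[
H=-(1+c_1x)\pa_r^2-(n-1)x\pa_r+x(c_2D_r+c_3)+x^2(\Delta_Y+W_2),
\]
where $W_2$ is a $\CI(X)$-combination of $1$, $\pa_r$, $\pa_y$, $\pa_r^2$,
$\pa_r\pa_y$ and $x\pa_y\pa_y$. Conjugation by $w$ replaces $\pa_r$ by
$i\lambda-x(x\pa_x+\gamma)$, and so carries $W_2$ into $\Diffb^1+x\Diffb^2$.
Modulo $x^2$ times this space, the other terms become
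\[
\lambda^2+x\big(c_1\lambda^2+c_2\lambda+c_3+2i\lambda\gamma-i\lambda(n-1)\big)
+x^2\big(2i\lambda\pa_x-(x\pa_x)^2+\Delta_Y\big).
\]
The coefficient of $x$ vanishes by \eqref{eq:alpha}.
\end{proof}

Extend the coefficients of $\Pt$ smoothly to $x<0$, and substitute $x=ht$. By
\eqref{eq:Pt}, $Q_h=h^2\Pt$ is a semiclassical differential operator in
$(t,y)$, with coefficients smooth in $(h,t,y)$ for $t$ bounded and $h$ small.
Its principal symbol is
\[
q=-2\lambda\xi+t^2\xi^2+|\eta|^2,
\]
where $\xi,\eta$ are dual to $t,y$. In particular,
\begin{equation}\label{eq:transv}
H_qt=-2\lambda\ne0\quad\text{at }t=0 .
\end{equation}

\subsection{Structure of $L_+$}

Let $\theta$ be the distance from $y$ to $y'$ in $Y$. Fix $\theta_0>0$ such
that $3\theta_0$ is less than $\pi$ and less than the injectivity radius of
$Y$. For $\theta<3\theta_0$ the distance on $C$ is
$D=(r^2+r'^2-2rr'\cos\theta)^{1/2}$, and
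\begin{equation}\label{eq:Phi0}
\Phi_0:=\lambda(D-r-r')
=\frac{-2\lambda(1+\cos\theta)}{x+x'+(x^2+x'^2-2xx'\cos\theta)^{1/2}} .
\end{equation}
This is homogeneous of degree $-1$ in $(x,x')$, and $\xh\Phi_0$ is smooth on
$\XXb$ away from $\diagb$.

On $M=(\RR_t\times Y)\times(\RR_{t'}\times Y)$, define $\Lambda\subset T^*M$ by
\begin{equation}\label{eq:Lambda}
\begin{gathered}
t=\frac{\lambda\sin s}{\ell},\quad \xi=\frac{\ell^2}{\lambda(1-\cos s)},\quad
t'=\frac{\lambda\sin s'}{\ell},\quad \xi'=\frac{\ell^2}{\lambda(1+\cos s')},\\
(y,\eta)=\exp\big((s-s')H_{|\eta|}\big)(y',-\eta'),\qquad \ell=|\eta'|>0 .
\end{gathered}
\end{equation}
The parameters are $(s,s',y',\eta')$, with $0<s<2\pi$, $-\pi<s'<\pi$ and
$s'<s$. Note that $t=0$ at $s=\pi$, and $t<0$ for $s>\pi$.

\begin{lemma}\label{lem:Lambda}
\begin{enumerate}
\item $\Lambda$ is an embedded Lagrangian, with primitive
$\psi=-t\xi-t'\xi'$. On $\Lambda$ we have $q=0$ and $H_q=2\ell\,\pa_s$.
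\item Over $t,t'>0$, adding $d(\lambda r+\lambda r')$ to the covector, with
$r=1/t$ and $r'=1/t'$, carries $\Lambda$ onto an open subset of $L_+$.
\item The part of $\Lambda$ where $s-s'<3\theta_0$ is the graph of $d\psi$ over
an open set containing $\{t,t'\ge0,\ t+t'>0,\ 0<\theta<3\theta_0\}$. On the
latter set, $\psi=\Phi_0(t,y,t',y')$.
\item Neither $dt$ nor $dt'$ vanishes on $\Lambda$. The differentials of
$(t,t',y)$ are independent where $t=0$, and those of $(t,t',y')$ are
independent where $t'=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $t\xi=\ell\cot(s/2)$ and $t'\xi'=\ell\tan(s'/2)$. So the parameters
are smooth functions of the point, and $\Lambda$ is embedded. Differentiating
\eqref{eq:Lambda} gives
\[
\xi\,dt+\ell\,ds=-d(t\xi),\qquad \xi'dt'-\ell\,ds'=-d(t'\xi'),\qquad
\eta\,dy+\eta'dy'=\ell\,d(s-s').
\]
The sum of these shows that the canonical form is $d\psi$. The claims about $q$
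follow by substitution.

(2) The radial components of the shifted covectors are
$\lambda-t^2\xi=-\lambda\cos s$ and $\lambda-t'^2\xi'=\lambda\cos s'$. Now
consider a geodesic of $C$ with momentum $\lambda$ and angular momentum
$\ell>0$. It can be parametrized by arc length $s\in(0,\pi)$ along its
projection to $Y$, with $r\sin s=\ell/\lambda$ and radial momentum
$-\lambda\cos s$. So we obtain exactly the pairs of distinct points on
nonradial geodesics, in forward order.

(3) Here $\theta=s-s'$, and the geodesic of $Y$ is determined by $y$ and $y'$.
For fixed $\theta$, the map
\[
(s',\ell)\mapsto(t,t')=(\lambda/\ell)\big(\sin(s'+\theta),\sin s'\big),
\qquad-\theta<s'<\pi,
\]
is polar coordinates followed by an invertible linear map. Its image is the
complement of the quadrant $t,t'\le0$. For $t,t'>0$ we have
$\lambda D=\ell(\cot s'-\cot s)$, $\lambda r=\ell/\sin s$ and
$\lambda r'=\ell/\sin s'$. Hence
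$\Phi_0=-\ell\cot(s/2)-\ell\tan(s'/2)=\psi$.

(4) Use $(s,s',y,\eta)$ as coordinates on $\Lambda$. Then $dt$ is a nonzero
combination of $ds$ and $d\ell$, and it is a multiple of $ds$ where $t=0$.
Likewise $dt'$ is a nonzero combination of $ds'$ and $d\ell$. Since $ds$,
$ds'$, $d\ell$ and $dy$ are independent, the claim at $t=0$ follows. The claim
at $t'=0$ is symmetric.
\end{proof}

\subsection{Integration over scales}

Multiplying $\ell$ by $c>0$ acts on $\Lambda$ by the dilation
\[
(t,t',\xi,\xi',\eta,\eta')\mapsto(t/c,t'/c,c^2\xi,c^2\xi',c\eta,c\eta'),
\]
and multiplies $\psi$ by $c$. We choose phase functions with the same symmetry.

\begin{lemma}\label{lem:phase}
Near each of its points, $\Lambda$ has a phase function of the form
\begin{equation}\label{eq:hom}
\Phi=\rho\,\varphi(\rho t,\rho t',y,y',v),\qquad \rho>0,\quad v\in\RR^k,
\end{equation}
in which $(\rho,v)$ are the integration variables.
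\end{lemma}

\begin{proof}
Choose coordinates on $Y$ with $\eta_1>0$ at the point. Locally $\Lambda$ is
the union of the dilates of the slice $\Lambda_1=\Lambda\cap\{\eta_1=1\}$. On
$\Lambda_1$,
\[
d(\psi-y_1)=\xi\,dt+\xi'dt'+\sum_{j\ge2}\eta_j\,dy_j+\eta'dy',
\]
and $\psi$ is a function of $t,t',\xi,\xi'$. So $dy_1$ is determined by the
other differentials, and forgetting $(y_1,\eta_1)$ maps $\Lambda_1$ locally
onto a Lagrangian with primitive $\psi-y_1$. Let
$\varphi_1(t,t',y_2,\dots,y_{n-1},y',v)$ be a phase function for this
Lagrangian, and put $\varphi=y_1+\varphi_1$.

A point where $\pa_v\varphi_1=0$ corresponds to a point of $\Lambda_1$. Call
the first $y$-coordinate of that point $\hat y_1$. There
$\varphi_1=\psi-\hat y_1$ and $(t\pa_t+t'\pa_{t'})\varphi_1=-\psi$, so
$\pa_\rho\Phi=y_1-\hat y_1$. Thus the critical set of $\Phi$ is identified with
$\Lambda_1\times(0,\infty)_\rho$. On it, $d\Phi$ is the dilate by $\rho$ of the
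point of $\Lambda_1$, and $\Phi$ is the corresponding value of $\psi$. Finally,
$\pa_{y_1}\pa_\rho\Phi=1$ while $\pa_v\Phi$ does not depend on $y_1$, so $\Phi$
is nondegenerate.
\end{proof}

Let $u_h$ be a family of functions supported in a fixed compact subset of $M$
and vanishing for $h\ge h_0$. Define
\[
\cS u=\int_0^{h_0}h^\kappa\,u_h(x/h,y,x'/h,y')\,\frac{dh}h .
\]
We always take $h_0$ so small that $\cS u$ is supported where both variables
lie in a collar of $\pa X$. Call a function \emph{tempered} if it is smooth on
$X^2\setminus(\pa X)^2$ and each of its derivatives is $O(\xh^{-N})$ for some
$N$.

\begin{prop}\label{prop:scale}
If $u_h=O(h^\infty)$ on $\{t,t'\ge0\}$, then $\cS u\in\CI(X^2)$. If
$u\in I(\Lambda)$, then $\cS u$ is tempered and $ww'\cS u\in\cI$.
\end{prop}

\begin{proof}
Each derivative of the integrand costs a power of $h^{-1}$. This proves the
first statement. It also proves temperedness, since $\xh/h$ is bounded on the
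support of the integrand.

By (S1), Lemma~\ref{lem:phase} and \eqref{eq:residual}, it remains to consider
\[
u_h=h^{-(k+1)/2}\iint e^{i\Phi/h}\,b(h,t,t',y,y',\rho,v)\,d\rho\,dv,
\]
with $\Phi$ as in \eqref{eq:hom}. In $\cS u$, replace the variable $h$ by
$\nu=\rho/h$. The phase becomes independent of $\rho$, and we obtain
\[
\cS u=\int_0^\infty\!\!\int e^{i\nu\varphi(\nu x,\nu x',y,y',v)}\,
\nu^{(k+1)/2-\kappa}\,a(1/\nu,\nu x,\nu x',y,y',v)\,dv\,\frac{d\nu}\nu,
\]
where
\[
a(h,t,t',y,y',v)=\int\rho^{\kappa-(k+1)/2}\,
b(\rho h,t/\rho,t'/\rho,y,y',\rho,v)\,d\rho
\]
is smooth and compactly supported. For $\sigma\le2$ put $\mu=\nu x'$. Then
\[
x^\gamma(x')^{\gamma'}\nu^{(k+1)/2-\kappa}
=\sigma^\gamma\,(x'/\mu)^{(n-k-2)/2}\,\mu^{\gamma+\gamma'} .
\]
So $ww'\cS u$ has the form \eqref{eq:conic}, with $m=-1/2$,
$p=\gamma+\gamma'-n/2$ and $\phi=\varphi(\mu\sigma,\mu,y,y',v)$. The total
phase parametrizes $L_+$ by Lemma~\ref{lem:Lambda}(2).

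To check (N2), note the following. If some base variables have independent
differentials on $\Lambda$, then these differentials are jointly independent of
the $d\pa_{(\rho,v)}\Phi$. Hence $\Phi$ remains nondegenerate when those
variables are frozen. We apply this with Lemma~\ref{lem:Lambda}(4).

For $\mu>0$ we have $\mu\phi=\Phi|_{t=\sigma,\,t'=1,\,\rho=\mu}$. Freezing
$t'$, or $(t,t',y)$ when $\sigma=0$, gives (N1). For $\mu=0$, freeze $(t,t',y)$
at $t=t'=0$. Then $\rho\varphi(0,0,y,y',v)$ is nondegenerate as a function of
$(y',\rho,v)$. Since $\varphi=\pa_v\varphi=0$ at its critical points, this says
that $d_{y'}\varphi$ and the $d_{(y',v)}\pa_{v_j}\varphi$ are independent, as
required.

The region $\sigma\ge1/2$ is treated in the same way, with $\mu=\nu x$.
\end{proof}

The last condition in (N2) makes the critical set smooth and transversal to
$\mu=0$. So the conic structure of $(L_+,\Ls)$ comes out of the proof, and need
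not be established beforehand.

\section{Parametrix construction}\label{sec:param}

The aim of this section is the following.

\begin{prop}\label{prop:param}
There is a kernel $G$, which is a sum of three terms as in
Theorem~\ref{thm:main}, such that $G$ maps $\dCI(X)$ to $w\CI(X)$ and
\begin{equation}\label{eq:PG}
PG=\delta+x^2ww'e,\qquad e\in\CI(X^2).
\end{equation}
\end{prop}

There are three steps. We solve the equation near the diagonal, extend the
solution along geodesics to $\theta<3\theta_0$, and remove the error made by
cutting off in $\theta$.

\subsection{Intersecting Legendrian construction}

Near $\pa\diagb$ put $h=x'$, and regard $Z=(r/r',y)$ and $Z'=(1,y')$ as points
of $C$. Their distance is $hD$. Since $\pa_r=h\pa_{Z_1}$ and
$x\pa_y=Z_1^{-1}h\pa_y$, the operator $P$ is a semiclassical differential
operator in $Z$, with principal symbol $p_0=|\zeta|^2-\lambda^2$.

In a coordinate patch, $\delta$ is a smooth multiple of
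$\int e^{i(Z-Z')\cdot\zeta/h}d\zeta$. Take a partition of unity in $y'$, and
cut each integral off to small $h$ and to a neighbourhood of the sphere
$p_0(Z',\zeta)=0$. This gives a scattering pseudodifferential operator $\Pi$
which, near the diagonal, is a finite sum of terms
\[
\int e^{i(Z-Z')\cdot\zeta/h}\,b_0(h,y',\zeta)\,d\zeta,\qquad b_0\in\CI_c .
\]
The operator wavefront set of $\Id-\Pi$ lies in the elliptic set of $P$. So
$PB\equiv\delta-\Pi$ for some $B\in\Psi^{-2}_{\mathrm{sc}}(X)$.

For each term of $\Pi$, the WKB method gives $S(\tau,Z,\zeta)$ and a smooth
amplitude $b$, for $|\tau|\le\tau_0$ small and $Z$ near $Z'$, such that
\begin{gather*}
\pa_\tau S+p_0(Z,d_ZS)=0,\qquad (hD_\tau+P)(e^{iS/h}b)=O(h^\infty),\\
S|_{\tau=0}=Z\cdot\zeta,\qquad b|_{\tau=0}=b_0 .
\end{gather*}
Take $\chi_0\in\CI_c((-\tau_0,\tau_0))$ equal to $1$ near $0$. Let $A$ be the
sum of the corresponding integrals
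\[
\frac ih\int_0^\infty\!\!\int e^{i\phi/h}\chi_0(\tau)\,b\,d\zeta\,d\tau,
\qquad\phi=S-Z'\cdot\zeta .
\]
The equation $\pa_\zeta\phi=0$ says that the bicharacteristic from $(Z',\zeta)$
lies over $Z$ at time $\tau$. The equation $\pa_\tau\phi=0$ says that this
bicharacteristic is null. At $\tau=0$ we have $\pa_\zeta\phi=Z-Z'$ and
$\pa_\tau\phi=-p_0$, and $\pa_\zeta p_0\neq0$ where $p_0=0$. Hence $A$ has the
form \eqref{eq:int}, with $k=n$ and $m=-1/2$.

\begin{lemma}\label{lem:G1}
Let $G_1=B+A$. Then $PG_1\equiv\delta$ near $\diagb$. Near $\pa\diagb$, but off
the diagonal, $G_1\equiv h^{(n-1)/2}e^{i\lambda D}a$ with $a$ smooth, and
$P'G_1\equiv0$.
\end{lemma}

\begin{proof}
Integration by parts in $\tau$ gives
$PA\equiv\Pi+\sum\iint e^{i\phi/h}\chi_0'b\,d\zeta\,d\tau$, with the integral
over $\tau>0$. At a critical point, $Z$ is at distance $2\lambda\tau$ from
$Z'$. So the last term is $O(h^\infty)$ for $Z$ close to $Z'$, and
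$PG_1\equiv\delta$ there.

Off the diagonal $B\equiv0$, and the endpoint $\tau=0$ does not contribute to
$A$, because $\pa_\zeta\phi\ne0$ there. The phase has one critical point in
$(\tau,\zeta)$, given by the short geodesic from $Z'$ to $Z$. This point is
nondegenerate, since the geodesic has no conjugate points, and the critical
value of $\phi/h$ is $\lambda D$. Stationary phase in $n+1$ variables gives the
stated form of $G_1$.

Finally let $v=P'G_1-\delta$. Near the diagonal,
$Pv\equiv P'\delta-P\delta=0$. The operator $P'$ is generated by
$h^2\pa_h+hZ_1\pa_{Z_1}$ and $h\pa_{y'}$, so it preserves the form of the
integrals in $A$. Also $P'B$ is the kernel of the pseudodifferential operator
$BP$. Therefore, for fixed $y'$, the wavefront set of $v$ lies in the union of
$T^*_{Z'}C$ and the forward null bicharacteristics from $Z'$. Followed
backwards through $Z'$, each of these bicharacteristics leaves that union. By
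propagation of singularities, none of them meets the wavefront set. Thus
$v=O(h^\infty)$ off the diagonal. There $v$ is $h^{(n-1)/2}e^{i\lambda D}$
times a smooth function, whose Taylor series in $h$ must therefore vanish.
\end{proof}

\subsection{Extension to the left and right boundaries}

Let $\Omega$ be the part of bf where $\theta<3\theta_0$, with the diagonal
removed. It includes points of lb and rb. Consider functions
\[
U=e^{i\Phi_0}\,\xh^\kappa a,
\]
with $a$ smooth on $\XXb$ near $\Omega$. By \eqref{eq:Pt}, both $\Pt$ and
$\Pt'$ preserve this form, with $\kappa$ replaced by $\kappa-2$. Since
\begin{equation}\label{eq:wwU}
ww'U=e^{i\lambda D}\,(x')^{(n-1)/2}\,\sigma^\gamma(1+\sigma)^\kappa a,
\end{equation}
Lemma~\ref{lem:G1} says that $G_1\equiv ww'U$ in a punctured neighbourhood of
$\pa\diagb$, where $\Pt U\equiv0$ and $\Pt'U\equiv0$.

\begin{lemma}\label{lem:ext}
The Taylor series of $a$ at bf extends smoothly to all of $\Omega$ in such a
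way that $\Pt U\equiv0$.
\end{lemma}

\begin{proof}
Away from rb, take $h=x'$ and $t=\sigma$, so that $h^2\Pt=Q_h$. The phase
$\Phi_0(t,y,1,y')$ solves the eikonal equation for $q$, because $D$ is a
distance function on $C$. So $\Pt U\equiv0$ amounts to the usual hierarchy of
transport equations for the Taylor coefficients of $a$. These are linear
ordinary differential equations, with smooth coefficients, along the projection
of $H_q$ from the graph of $d\Phi_0$.

The integral curves are the geodesics of $C$ leaving $(1,y')$, and $\theta$ is
nondecreasing along them. By \eqref{eq:transv} they meet $t=0$ transversally.
Hence every point of $\Omega\setminus\mathrm{rb}$ is reached in finite time
from the punctured neighbourhood of the diagonal, along a curve in $\Omega$. It
follows that the series has a unique smooth extension $U_l$ to
$\Omega\setminus\mathrm{rb}$ with $\Pt U_l\equiv0$. By symmetry it has a unique
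smooth extension $U_r$ to $\Omega\setminus\mathrm{lb}$ with $\Pt'U_r\equiv0$.

The series $\Pt'U_l$ is annihilated by $\Pt$, since the two operators commute,
and it vanishes near the diagonal. By uniqueness it vanishes identically. So
$U_l=U_r$ on their common domain, and together they define a series on
$\Omega$. It satisfies $\Pt U\equiv0$ away from rb, and at rb by continuity.
\end{proof}

By Borel's lemma, choose $a$ with this Taylor series and supported near bf. Let
$\chi_1\in\CI(\XXb)$ be $1$ near $\diagb$ and supported close to it. Let
$\chi(\theta)$ be $1$ for $\theta\le\theta_0$ and $0$ for $\theta\ge2\theta_0$.
Put
\[
G_2=\chi_1B+\chi_1A+(1-\chi_1)\chi\,ww'U .
\]
By \eqref{eq:wwU} the last term has the form \eqref{eq:reg}, with $k=0$ and
$m=-1/2$, and likewise near rb. So it lies in $\cI$.

We have $G_1\equiv ww'U$ on the support of $d\chi_1$. Up to terms that are
$\equiv0$, the only error therefore comes from $[\Pt,\chi]$, which lies in
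$\Diffb^1$. Hence
\begin{equation}\label{eq:F}
PG_2-\delta\in x^2ww'\big(F+\CI(X^2)\big),\qquad
F=e^{i\Phi_0}\,\xh^{\kappa-1}f,
\end{equation}
where $f\in\CI(\XXb)$ is supported in $\theta_0\le\theta\le2\theta_0$. Changing
$F$ by a smooth function on $X^2$, we may assume that it is supported in
$\xh<h_0$, with $h_0$ as small as we wish. (If $n=1$ then $F=0$, and the next
step is not needed.)

\subsection{Solving away the error}

Choose $\chi_2\in\CI_c((1,2))$ with $\int\chi_2(t)\,dt/t=1$. For $t,t'\ge0$ put
\[
f_h=e^{i\Phi_0(t,y,t',y')/h}\,\chi_2(t+t')\,(t+t')^{\kappa-1}f(ht,y,ht',y').
\]
By the homogeneity of $\Phi_0$,
\begin{equation}\label{eq:split}
\cS(h^{-1}f_h)=F\int_0^{h_0}\chi_2(\xh/h)\,\frac{dh}h=F .
\end{equation}
The amplitude of $f_h$ is smooth in $(h,t,t',y,y')$, because $f$ is smooth on
$\XXb$ and $1\le t+t'\le2$. Extend it smoothly to slightly negative $t$ and
$t'$, and extend the phase by $\psi$. By Lemma~\ref{lem:Lambda}(3),
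$f_h\in I(\Lambda)$. If the extension is supported close enough to $t,t'\ge0$,
the microsupport lies in a compact set
\[
K=\{-\theta_0/2\le s'\le\pi-\theta_0/2,\quad s'+\theta_0\le s\le3\pi/2,\quad
\ell_1\le\ell\le\ell_2\}\subset\Lambda .
\]

\begin{lemma}\label{lem:solve}
There is $u\in I(\Lambda)$ with $Q_hu_h=hf_h+O(h^\infty)$ on $\{t\ge0\}$.
\end{lemma}

\begin{proof}
Let $g_0\in I(\Lambda)$ have microsupport in $K$. Solve the transport equation
of (S3) along $H_q=2\ell\pa_s$, with the symbol of $g_0$ as right hand side and
with zero data for $s\le s'+\theta_0$. Multiply the solution by a function of
$s$ which is $1$ for $s\le5\pi/4$ and $0$ for $s\ge3\pi/2$. By (S2), the
product is the symbol of some $u_0$ with microsupport in $K$, and
\[
h^{-1}Q_hu_0=g_0-hg_1+e_0 .
\]
Here $g_1,e_0\in I(\Lambda)$ have microsupport in $K$, and that of $e_0$ lies
in $s\ge5\pi/4$. Since $t<0$ there, $e_0=O(h^\infty)$ on $\{t\ge0\}$.

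Start with $g_0=f_h$, repeat the argument with $g_1$, and continue. Write all
the resulting $u_j$ with one finite family of phase functions, using (S1), and
take $u\sim\sum h^ju_j$ by Borel's lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:param}]
Cut $u_h$ off to $h<h_0$, which changes it by $O(h^\infty)$, and put
\[
G=G_2-ww'\cS u .
\]
By Proposition~\ref{prop:scale} the new term lies in $\cI$. By the same
proposition, Lemma~\ref{lem:solve} and \eqref{eq:split},
\[
\Pt\,\cS u=\cS(h^{-2}Q_hu)\in F+\CI(X^2).
\]
With \eqref{eq:F} this gives \eqref{eq:PG}.

Finally, $G-\chi_1B$ is $ww'$ times a tempered function. Since $\xh\ge x'$, the
product of a tempered function with an element of $\dCI(X)$ in the right
variable is smooth on $X^2$ and vanishes to infinite order at $x'=0$. So
$G-\chi_1B$ maps $\dCI(X)$ to $w\CI(X)$. The same is true of $\chi_1B$.
\end{proof}

\section{Resolvent from parametrix}\label{sec:res}

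\subsection{The error term}

By \eqref{eq:Pt}, for $a\in\CI(Y)$ and $j\ge1$,
\begin{equation}\label{eq:series}
\Pt(x^ja)=2i\lambda j\,x^{j-1}a+O(x^j).
\end{equation}
So, by Borel's lemma, the equation $\Pt u=f$ with $f\in\CI(X)$ can be solved
modulo $\dCI(X)$, smoothly in any parameters. Adding an element of
$ww'\CI(X^2)$ to $G$, we may therefore assume that the function $e$ in
\eqref{eq:PG} vanishes to infinite order at $x=0$. Then
\[
PG=\Id+E,
\]
where $E$ is a Hilbert--Schmidt operator on $xL^2$ with range in $\dCI(X)$. Its
transpose $E^t$ maps $x^{-1}L^2$ to $w'\CI(X)$. Let $N$ be the null space of
$\Id+E^t$ on $x^{-1}L^2$. It is a finite dimensional subspace of $w'\CI(X)$,
and the Fredholm alternative gives
\begin{equation}\label{eq:range}
(\Id+E)\,\dCI(X)=\Big\{f\in\dCI(X):\int fv=0\text{ for all }v\in N\Big\}.
\end{equation}

\begin{lemma}\label{lem:eig}
Neither $P$ nor $P'$ has a null vector in $L^2$.
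\end{lemma}

\begin{proof}
The two operators are complex conjugates, so it suffices to treat $P'$. Suppose
$v\in L^2$ and $P'v=0$. If $u\in w\CI(X)$, then $e^{-\ep r}u\in\dCI(X)$, so
$\int v\,P(e^{-\ep r}u)=0$. The function $[P,e^{-\ep r}]u$ is bounded by a
multiple of $\ep e^{-\ep r}|w|$, whose $L^2$ norm is $O(\ep^{1/2})$. Hence
$\int v\,Pu=0$.

Taking $u=Gf$ with $f\in\dCI(X)$ shows that $v\in N$, so $v=w'\tilde v$ with
$\tilde v$ smooth. As $v\in L^2$, the function $\tilde v$ vanishes at $\pa X$.
By \eqref{eq:series} for $\Pt'$ it then vanishes to infinite order.
Theorem~\ref{thm:uc}, applied to $\bar v$, gives $v=0$.
\end{proof}

\subsection{The limit from the upper half plane}

\begin{lemma}\label{lem:limit}
If $u\in w\CI(X)$ and $f=Pu$, then $R(\lambda^2+i\ep)f\to u$ in $x^{-1}L^2$ as
$\ep\downarrow0$. In particular $P$ is injective on $w\CI(X)$, and likewise
$P'$ is injective on $w'\CI(X)$.
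\end{lemma}

\begin{proof}
Let $\omega=(\lambda^2+i\ep)^{1/2}-\lambda$, so that
$\operatorname{Im}\omega>0$ and $\omega=O(\ep)$. Then
$u_\ep=e^{i\omega r}u$ lies in $\dCI(X)$, and
\[
(H-\lambda^2-i\ep)u_\ep=e^{i\omega r}(f+\omega f_1+\omega^2f_2),
\]
where $f_1=(i[H,r]-2\lambda)u$ and $f_2=(|dr|_g^2-1)u$. Near $\pa X$ we have
$i[H,r]=2D_r$ modulo $x\Diffsc^1$. Together with Lemma~\ref{lem:conj}, this
shows that $rf$, $f_1$ and $f_2$ all lie in $xw\CI(X)\subset L^2$.

Since $|e^{i\omega r}-1|\le|\omega|r$, the right hand side equals
$f+\omega g_\ep$, where $g_\ep\to irf+f_1$ in $L^2$ by dominated convergence.
Thus
\[
R(\lambda^2+i\ep)f=u_\ep-\omega R(\lambda^2+i\ep)g_\ep .
\]
The operators $\ep R(\lambda^2+i\ep)$ have norm at most $1$. By the spectral
theorem and Lemma~\ref{lem:eig}, they tend strongly to zero. So the last term
tends to zero in $L^2$, while $u_\ep\to u$ in $x^{-1}L^2$.
\end{proof}

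\subsection{Resolvent}

\begin{lemma}\label{lem:bij}
The operator $\Pt$ is an isomorphism of $\CI(X)$.
\end{lemma}

\begin{proof}
It is injective by Lemma~\ref{lem:limit}. By \eqref{eq:series}, it is
surjective provided that $\mathcal M=\dCI(X)\cap P(w\CI(X))$ is all of
$\dCI(X)$. Consider a linear functional on $\dCI(X)$ which vanishes on
$\mathcal M$. Since $\mathcal M$ contains $PG\,\dCI(X)$, which is the space
\eqref{eq:range}, the functional is given by some $v\in N\subset w'\CI(X)$.
Since $\mathcal M$ also contains $P\dCI(X)$, we have $P'v=0$. By
Lemma~\ref{lem:limit}, $v=0$. Hence $\Pt$ is bijective, and its inverse is
continuous by the open mapping theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Regard the function $e$ in \eqref{eq:PG} as a smooth function of the right
variable with values in $\CI(X)$. By Lemma~\ref{lem:bij},
$\Pt^{-1}e\in\CI(X^2)$. Put
\[
R=G-ww'\,\Pt^{-1}e .
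\]
By Proposition~\ref{prop:param} and \eqref{eq:residual}, $R$ is a sum of three
terms of the stated kinds. For $f\in\dCI(X)$ we have $Rf\in w\CI(X)$ and
$PRf=f$. By Lemma~\ref{lem:limit},
$Rf=\lim_{\ep\downarrow0}R(\lambda^2+i\ep)f$.
\end{proof}

\end{document}
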